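\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\bp}{\boldsymbol{\partial}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\lprod}{\prod^{\longleftarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
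\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Factorizations of exponentials]{Non-commutative factorizations of exponentials of Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Pellarin wrote the sine function of the $d$-th tensor power of Carlitz's module as an infinite composition of operators $1-\cL_i\tau$. We show that the exponential of an Anderson $A$-module of dimension $d\neq2$, of any rank and over any coefficient ring $A$, has such a factorization if and only if the module is uniformizable. We also control the field of definition of the factors. In dimension two the statement is false, and it becomes true after adding one dimension. For modules of rank one we extend the closed formula of Green and Pellarin to curves of higher genus, by means of $\Delta$-matrices of Cauchy kernels.
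\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is an analogue of Weierstrass's product theorem for exponentials of Anderson modules, in which functions are composed instead of being multiplied. We first recall the cases that are known. The new statements are in \S\ref{results}.

\subsubsection*{Euler's setting}
The formula $\sin(\pi z)=\pi z\prod_{n\geq1}(1-z^2/n^2)$ combines two facts. The first is general: an entire function of one variable can be rebuilt from its zeros, up to a unit. The second is arithmetic: once the lattice of zeros is normalized, the factors have rational coefficients. Both have counterparts in positive characteristic.

\subsubsection*{Carlitz's setting}
Let $X$ be a smooth, projective, geometrically connected curve over $\FF_q$ and let $\infty$ be a closed point. We write $A$ for the ring of functions regular away from $\infty$, $K$ for its fraction field, $K_\infty$ for the completion of $K$ at $\infty$, and $\CI$ for the completion of an algebraic closure $K_\infty^{\rm ac}$. The $q$-Frobenius is denoted by $\tau$. Given a series $F\in\CI^{d\times d}[[\tau]]$ and matrices $\cL_i\in\CI^{d\times d}$, we write
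\begin{equation}\label{fact}
F=\lprod_{i\geq0}\big(1-\cL_i\tau\big)
\end{equation}
if the products $(1-\cL_{k-1}\tau)\cdots(1-\cL_0\tau)$ tend to $F$ coefficient by coefficient. We call \eqref{fact} a {\em non-commutative factorization} of $F$. If $F$ is entire, the convergence is automatically uniform on bounded sets (Lemma \ref{products}).

For $A=\FF_q[\theta]$, Carlitz's sine function $\sin_A(z)=z\prod_{0\neq a\in A}(1-z/a)$ has a factorization with $\cL_i=\prod_{j=1}^i(\theta-\theta^{q^j})^{1-q}$, see \cite[Proposition 4.4.9]{Pel1}. Chung, Ngo Dac and Pellarin \cite{CNP} extended this to all curves with a rational point $\infty$, and deduced that certain families of multiple zeta values are Eulerian. These are results in dimension one, where an entire $\FF_q$-linear function with derivative $1$ is determined by its kernel.

\subsubsection*{Higher sine functions}
Still for $A=\FF_q[\theta]$, let $\sin_A^{\otimes d}$ be the exponential of the tensor power $C^{\otimes d}$ of Anderson and Thakur \cite{AT}, conjugated by the matrix of a fundamental period so that its kernel lies in $K^d$. Following work of Pellarin \cite{Pel2} on factorizations by operators acting on matrices, Green and Pellarin \cite[Theorems A and B]{GP} proved that $\sin_A^{\otimes d}$ has a factorization \eqref{fact} with $\cL_k\in\GL_d(K)$. Explicitly,
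\begin{equation}\label{GPformula}
\cL_k=\bD_{x,z}\left(\frac{(z-y)^d-(x-y)^d}{z-x}\prod_{j=1}^k\Big(\frac{x-\theta^{q^j}}{z-\theta^{q^{j+1}}}\Big)^d\right)_{x=\theta,\ y=\theta^{q^{k+1}},\ z=\theta^q},
\end{equation}
where $\bD_{x,z}(f)=(\cD_{x,d-i}\cD_{z,j-1}f)_{1\leq i,j\leq d}$ is the {\em $\Delta$-matrix} of the divided derivatives of $f$. To our knowledge this is the furthest that such factorizations have been taken in dimension $d>1$.

\subsubsection*{Anderson modules}
An {\em Anderson $A$-module} of dimension $d$ is an $\FF_q$-algebra homomorphism $\phi:A\to\CI^{d\times d}[\tau]$ such that $\partial\phi_a-a$ is nilpotent for all $a$, where $\partial\phi_a$ is the constant term of $\phi_a$. We do not assume that $\phi$ is abelian. There is a unique series $\exp_\phi$ with constant term $1$ such that $\exp_\phi\partial\phi_a=\phi_a\exp_\phi$ for all $a$, and it is entire \cite{And,HJ}. Its zeros are the {\em periods}, and $\phi$ is {\em uniformizable} if $\exp_\phi:\CI^d\to\CI^d$ is surjective. For $\Pi\in\GL_d(\CI)$, the series $\Pi^{-1}\exp_\phi\Pi$ is the exponential of $\Pi^{-1}\phi\Pi$. Sine functions are therefore themselves exponentials.

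\subsection{Results}\label{results}

\subsubsection*{Non-commutative factorizations}
Our main result says which Anderson modules have a factorization.

\begin{ThmA}
Let $\phi$ be an Anderson $A$-module of dimension $d\neq2$. Then $\exp_\phi$ has a non-commutative factorization \eqref{fact} if and only if $\phi$ is uniformizable. In this case the $\cL_i$ can be chosen of rank at most one.

Suppose in addition that the periods lie in $L^d$ for a field $K\subset L\subset K_\infty^{\rm ac}$, and that the coefficients of $\exp_\phi$ have entries in the closure of $L$. Then the $\cL_i$ can moreover be chosen in $L^{d\times d}$.
\end{ThmA}

No assumption is made on $A$, on the rank, on the weights or on the coordinates. The hypotheses of the second part hold for $\sin_A^{\otimes d}$ with $L=K$. Since $K^{\rm ac}$ is dense in $\CI$, we also see that, for $\phi$ uniformizable and $d\neq2$, a sine function $\Pi^{-1}\exp_\phi\Pi$ has a factorization with algebraic coefficients exactly when its kernel is algebraic. A suitable $\Pi$ exists for all tensor powers of rank one Drinfeld modules, over every $A$ (Remark \ref{rankone}).

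Theorem A comes from a statement on entire maps. We say that an entire series $F$ is {\em boundedly surjective} if every bounded subset of $\CI^d$ is contained in the image of a bounded subset.

\begin{ThmB}
Let $d\neq2$. An entire series $F\in\CI^{d\times d}[[\tau]]$ with constant term $1$ has a non-commutative factorization if and only if it is boundedly surjective.
\end{ThmB}

\subsubsection*{Dimension two}
The restriction on $d$ cannot be removed from either theorem.

\begin{ThmC}
Let $d=2$. An Anderson module $\phi$ is uniformizable if and only if the $3\times3$ series $\exp_\phi\oplus1$ has a non-commutative factorization. On the other hand
$$\begin{pmatrix}1&\tau^2\\0&1\end{pmatrix},\quad\text{the exponential of the uniformizable module}\quad\phi_a=\begin{pmatrix}a&(a^{q^2}-a)\tau^2\\0&a\end{pmatrix},$$
has no non-commutative factorization.
\end{ThmC}

\subsubsection*{Closed formulas in rank one}
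Theorem A gives no formula for the $\cL_i$, and in that generality they cannot be required to be invertible (Remark \ref{noninv}). In rank one we can do better. Suppose that $\infty$ is rational and that $X$ has genus $g$. Fix a separating element $\theta\in A$, with divided derivatives $\cD_i$ on $K$, and put $\bp(a)=(\cD_{d-1}a,\ldots,\cD_1a,a)^\top$. Let $\Xi\in X(K)$ be the generic point and $\Xi^{(j)}$ its Frobenius twists. For a divisor $D$ of degree $g-1$ on $X$, set
$$I=H^0(X\setminus\{\infty\},D),\qquad V_k=H^0(X,D+dk\infty),\qquad D_k=D+dk\infty-d\sum_{j=1}^k\Xi^{(j)}.$$
For $k\geq1$ let $S_k(x,z)$ be the Cauchy kernel of $D_k$ (see \S\ref{curves}), and let $S_0=0$. We write $t$ for $\theta$ viewed as a function on $X$.

\begin{ThmD}
Let $d\geq1$, and suppose that $H^0(X,D)=0$ or that $g=1$. Then the kernels $S_k$ exist, and the matrices
$$\cL_k=\bD_{x,z}\Big((t(z)-\theta^q)^d\big(S_k(x,z)-S_{k+1}(x,z)\big)\Big)_{x=\Xi,\ z=\Xi^{(1)}},\qquad k\geq0,$$
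belong to $\GL_d(K)$. For $k\geq1$ the kernel of $(1-\cL_{k-1}\tau)\cdots(1-\cL_0\tau)$ is $\bp(V_k)$. The product $\lprod_{k\geq0}(1-\cL_k\tau)$ converges to the exponential of a uniformizable abelian $A$-module of rank one, with period lattice $\bp(I)$.
\end{ThmD}

For $X=\mathbb{P}^1$ the formula is exactly \eqref{GPformula}. For elliptic curves all $d$ and all ideal classes are covered. In higher genus, divisors with $H^0(X,D)=0$ exist whenever $q\geq4$ \cite{BL}.

Two cases remain open. The module of Theorem C is not abelian, and we do not know whether every uniformizable {\em abelian} module of dimension two has a factorization. We also have no closed formula for special divisors $D$ when $g\geq2$.

\subsection{Methods}
In dimension $d>1$ the zeros determine an entire map at best up to an automorphism of $\mathbb{G}_a^d$, and this is the main difficulty. In \S\ref{polyfactors} we split off polynomial factors so that the remainder is close to the identity on larger and larger balls. This is reminiscent of the theory of Anders\'en and Lempert \cite{AL}. In \S\ref{linear} we break these polynomials into {\em small} linear factors. This is a question on matrices over $\cO[\tau]$, with $\cO$ a valuation ring, and we answer it with Vaserstein's stability theorem and Higman's linearization trick. The contrast between $d\geq3$ and $d=2$ parallels the one between Suslin's theorem \cite{Sus} and Cohn's example \cite{Coh}, and \S\ref{two} uses a normed variant of Cohn's standard forms.

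The argument of \S\ref{anderson} is a quantitative form of the one behind Anderson's criterion for uniformizability \cite[Theorem 4]{And}; see Maurischat \cite{Mau} for non-abelian modules. In \S\ref{curves} we interpolate at the points $\Xi^{(j)}$, as is done in \cite{CNP} for $d=1$. Cauchy (or Szeg\H{o}) kernels have been used for Drinfeld modules, with other aims, in \cite{HY,HYY}. Periods of tensor powers in higher genus are studied in \cite{Gre,GHT}.

\section{Some background}

\subsection{Main notations and conventions}
\begin{itemize}
\item[-] We normalize $|\CI^\times|=q^\QQ$. Vectors and matrices carry the sup norm, and $B_R\subset\CI^d$ is the closed ball of radius $R$. Twists are written $M^{(n)}=\tau^n(M)$.
\item[-] $L$ is either $\CI$ or a field with $K\subset L\subset K_\infty^{\rm ac}$. Its closure is $\widehat L$, its valuation ring is $\cO_L$, and its residue field is $k_L$. The maximal ideal is $\fm$, and a bar denotes reduction modulo $\fm$.
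\item[-] For $F=\sum_nc_n(F)\tau^n$ we put $\|F\|_R=\sup_n|c_n(F)|R^{q^n}$. The series {\em converges on $B_R$} if these terms tend to $0$. If so, and if $R\in q^\QQ$, then $\|F\|_R$ is the supremum of $|F(z)|$ on $B_R$.
\item[-] $F$ is {\em normalized} if $c_0(F)=1$. Normalized series form a group.
\item[-] $e_{ij}$ are the matrix units and $e_j$ the standard basis vectors. For a ring $\cR$, the group $E_d(\cR)$ is generated by the matrices $x_{ij}(f)=1+fe_{ij}$ with $i\neq j$.
\end{itemize}

For $R\in q^\QQ$ we use the two groups
$$\cI_R=\{F\text{ normalized}:\|F\|_R\leq R\},\qquad\cU_R=\{F\text{ convergent on }B_R:\|F-1\|_R<R\}.$$
Conjugation by a scalar reduces their study to $R=1$, and $\cI_1$ is the group of normalized series with integral coefficients. The elements of $\cU_R$ are bijective isometries of $B_R$. For $G\in\cI_R$ and $r<R$ we have
\begin{equation}\label{small}
\|G-1\|_r\leq r^qR^{1-q},\qquad\text{so that }G\in\cU_r.
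\end{equation}
A normalized entire series belongs to $\cI_R$ for $R$ small. Note also that $1-\cL\tau\in\cI_R$ if and only if $|\cL|\leq R^{1-q}$.

\subsection{Polynomial operators}\label{poly}
Skew polynomials over a field admit right Euclidean division. Hence elementary row operations bring any square matrix of skew polynomials to echelon form. The result either has a zero last row, or is upper triangular with non-zero diagonal entries. If the constant term of the matrix is invertible, we are in the second case and the diagonal entries have non-zero constant terms.

It follows that a polynomial $P\in\CI^{d\times d}[\tau]$ with invertible constant term is surjective and has finite kernel, and that preimages of bounded sets under $P$ are bounded. If $P$ is injective, then $P\in\GL_d(\CI[\tau])$.

\begin{Lemma}\label{zero}
Let $F$ be entire and let $v\in L^d$ be a non-zero element of $\Ker F$. There is $\cL\in L^{d\times d}$ of rank one, with $|\cL|=|v|^{1-q}$ and $\Ker(1-\cL\tau)=\FF_qv$, such that $F(1-\cL\tau)^{-1}$ is entire. This last series is a polynomial if $F$ is.
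\end{Lemma}

\begin{proof}
Choose $j$ with $|v_j|=|v|$ and put $\cL=v_j^{-q}ve_j^\top$. In the basis formed by $v$ and the $e_i$ with $i\neq j$, the operator $1-\cL\tau$ is $\operatorname{diag}(1-\tau,1,\ldots,1)$. In this basis the first column $\sum f_n\tau^n$ of $F$ satisfies $\sum f_n=0$. It therefore equals $(\sum g_n\tau^n)(1-\tau)$ with $g_n=-\sum_{m>n}f_m$, and the assertions follow.
\end{proof}

\subsection{Infinite products}
Comparing coefficients of $\tau$ shows that \eqref{fact} forces $\cL_i\to0$. The next lemma therefore applies to all non-commutative factorizations.

\begin{Lemma}\label{products}
Let $H_i\in\cI_{R_i}$ be polynomials, with $R_i\to\infty$. Then $P_k=H_{k-1}\cdots H_0$ converges coefficient by coefficient to a series $F$. If $F$ is entire, then $P_k\to F$ uniformly on bounded sets, $\Ker F=\bigcup_k\Ker P_k$, and $F$ is boundedly surjective.
\end{Lemma}

\begin{proof}
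Put $\rho_k=\min_{i\geq k}R_i$. The products $H_{n-1}\cdots H_k$ lie in $\cI_{\rho_k}$. By \eqref{small} they converge as $n\to\infty$ to some $G_k\in\cI_{\rho_k}$, uniformly on $B_r$ for each $r<\rho_k$. With $F=G_0$ we have $P_k=G_k^{-1}F$.

Suppose that $F$ is entire. When $\rho_k>\|F\|_r$, \eqref{small} gives $\|P_k-F\|_r\leq\|F\|_r^q\rho_k^{1-q}$. This proves uniform convergence. Letting $n\to\infty$ in $P_n(z)=H_{n-1}\cdots H_k(P_k(z))$, we find
$$F(z)=G_k(P_k(z))\qquad\text{whenever }|P_k(z)|<\rho_k.$$
For a given $z$ this applies to all large $k$. As $G_k$ is an isometry on $B_r$ for $r<\rho_k$, we obtain the description of the kernel. Finally, if $\rho_k>R$, then $F$ maps the bounded set $P_k^{-1}(B_R)$ onto $G_k(B_R)=B_R$.
\end{proof}

\section{Factorizations with polynomial factors}\label{polyfactors}

The dimension $d$ is arbitrary in this section. We begin by showing that the image of a ball becomes a ball after a polynomial change of coordinates.

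\begin{Lemma}\label{normalform}
Let $R\in|K^\times|$ and let $u\in\widehat L^{d\times d}[[\tau]]$ converge on $B_R$, with $c_0(u)$ invertible. There is $U\in\GL_d(L[\tau])$ such that $Uu$ maps $B_R$ onto $B_R$ with finite fibres. If $u$ is injective on $B_R$, we can arrange that $Uu\in\cU_R$.
\end{Lemma}

\begin{proof}
We may assume that $R=1$. Write $u_0=c_0(u)$, choose $r\leq1$ with $u_0^{-1}u\in\cU_r$, and put $\epsilon=r/|u_0^{-1}|$. Choose a polynomial $u'$ with $\|u-u'\|_1<\epsilon$ and with coefficients in a subfield $L'\subset L$ which is finitely generated over $K$ and contained in $K_\infty^{\rm ac}$. The valuation of $L'$ is discrete; let $\varpi$ be a uniformizer. We have $u_0^{-1}u'\in\cU_r$. Hence $c_0(u')$ is invertible and $u'(B_1)\supset u_0B_r\supset B_\epsilon$.

Multiply $u'$ on the left by a scalar to make it integral, and apply the following step. Bring the reduction to echelon form by elementary row operations, and lift these operations to $\cO_{L'}[\tau]$. If the last row of the reduction is zero, divide the last row by $\varpi$ and repeat. Each division multiplies the absolute value of the determinant of the constant term by $|\varpi|^{-1}$. This absolute value is non-zero and stays $\leq1$, so the process stops. We obtain $U\in\GL_d(L'[\tau])$ such that $Uu'$ is integral, and its reduction is upper triangular with non-zero diagonal entries, of degrees $n_1,\ldots,n_d$ in $\tau$.

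Since $U(B_\epsilon)\subset Uu'(B_1)\subset B_1$, we have $\|U\|_\epsilon\leq1$ and so $\|U(u-u')\|_1<1$. Thus $w=Uu$ is integral and has the same reduction as $Uu'$. The monomials $z^\alpha$ with $\alpha_i<q^{n_i}$ form a basis of $\overline{\FF}_q[z_1,\ldots,z_d]$ over the subalgebra generated by the components of $\overline w$. Now $w$ is congruent to a polynomial map with coefficients in $\overline{\FF}_q$ modulo a single element of absolute value $<1$. By successive approximation, the same monomials form a basis of the Tate algebra $\CI\langle z\rangle$ over $\CI\langle w\rangle$.

So $w:B_1\to B_1$ is finite and flat of degree $q^{n_1+\cdots+n_d}$. It is \'etale because $c_0(w)$ is invertible, and each fibre therefore has exactly $q^{n_1+\cdots+n_d}$ points. If $u$ is injective, all the $n_i$ vanish. Further row operations and multiplications by units then give $\overline w=1$, that is, $w\in\cU_1$.
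\end{proof}

Call a normalized entire series $F$ {\em $L$-rational} if its coefficients have entries in $\widehat L$ and $\Ker F\subset L^d$. For $L=\CI$ this is no condition.

\begin{Proposition}\label{key}
Let $F$ be $L$-rational and boundedly surjective, and let $R\in|K^\times|$. Then $F=GP$, where $P\in L^{d\times d}[\tau]$ is normalized, and $G\in\cI_R$ is $L$-rational and boundedly surjective.
\end{Proposition}

\begin{proof}
Choose $R'\in|K^\times|$ with $F(B_{R'})\supset B_R$. The space $V=\Ker F\cap B_{R'}$ is finite by Lemma \ref{normalform}. Repeated use of Lemma \ref{zero} gives $F=F_1P_1$, with $F_1$ entire and $P_1\in L^{d\times d}[\tau]$ normalized with kernel $V$. We now apply Lemma \ref{normalform} three times.

First choose $U_1$ with $U_1P_1(B_{R'})=B_{R'}$, and put $F_2=F_1U_1^{-1}$. This series is entire, it is injective on $B_{R'}$, and $F_2(B_{R'})=F(B_{R'})\supset B_R$.

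Next choose $U_2$ with $\Theta=U_2F_2\in\cU_{R'}$. Then $U_2(B_R)\subset\Theta(B_{R'})=B_{R'}$. So the formal inverse $F_2^{-1}=\Theta^{-1}U_2$ converges on $B_R$ and is injective there.

Finally choose $U_3$ with $U_3F_2^{-1}\in\cU_R$. Put $G=F_2U_3^{-1}$ and $P=U_3U_1P_1$. Then $F=GP$, and $G$ is entire and belongs to $\cU_R$. Its constant term $c=c_0(P)^{-1}$ lies in $\GL_d(L)\cap\cU_R$. Replacing $(G,P)$ by $(Gc^{-1},cP)$, we make both factors normalized, with $G\in\cI_R$.

Since $P$ is surjective, $\Ker G=P(\Ker F)\subset L^d$. Since $P$ maps bounded sets to bounded sets, $G$ is boundedly surjective.
\end{proof}

\begin{Theorem}\label{polyfact}
Let $F$ be $L$-rational and boundedly surjective. There are $R_n\in|K^\times|$ tending to infinity, and polynomials $H_n\in\cI_{R_n}\cap L^{d\times d}[\tau]$ with $\Ker H_n\subset L^d$, such that $F=\lprod_{n\geq0}H_n$.
\end{Theorem}

\begin{proof}
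Choose $R_0<R_1<\cdots$ in $|K^\times|$ with $F\in\cI_{R_0}$. Start from $G_0=F$, and use Proposition \ref{key} to write $G_n=G_{n+1}H_n$ with $G_{n+1}\in\cI_{R_{n+1}}$. Then $H_n=G_{n+1}^{-1}G_n\in\cI_{R_n}$ and $\Ker H_n\subset\Ker G_n$. Moreover $H_{n-1}\cdots H_0=G_n^{-1}F$ tends to $F$.
\end{proof}

\section{Linear factors}\label{linear}

We must now split each $H_n$ into linear factors without leaving $\cI_{R_n}$. Put $\cR=\cO_L[\tau]$. A column $(f_1,\ldots,f_n)^\top$ over $\cR$ is {\em unimodular} if $\sum\cR f_i=\cR$. A ring has {\em stable rank at most $2$} if, for each unimodular $(f_1,f_2,f_3)^\top$, some column $(f_1+s_1f_3,f_2+s_2f_3)^\top$ is unimodular. By \cite{Vas2} this condition is left-right symmetric and implies its analogue for longer columns.

We use Vaserstein's stability theorem \cite{Vas1} in the following form. {\em Let $\cR$ be an associative ring of stable rank at most $2$, let $d\geq3$ and let $U\in\GL_d(\cR)$. If $U\oplus1\in E_m(\cR)$ for some $m\geq d$, then $U\in E_d(\cR)$.}

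\subsection{The stable rank of $\cO_L[\tau]$}

\begin{Lemma}\label{unimodular}
Let $f_1,f_2\in\cR$ with $\overline f_1=1$. If $|f_2(w)|>1$ for every non-zero root $w\in\CI$ of $f_1$, then $(f_1,f_2)^\top$ is unimodular.
\end{Lemma}

\begin{proof}
The polynomial $f_1$ is separable and has no non-zero root in common with $f_2$. Hence $af_1+bf_2=1$ with $a,b\in L[\tau]$. Consider
$$h(Z)=Z\prod_{0\neq w\in\Ker f_1}\Big(1-\frac{Z}{f_2(w)}\Big).$$
This polynomial is $\FF_q$-linear. It has coefficients in $L$ by Galois invariance, and $h=1-e$ with $e\in\fm[\tau]$. As $hf_2$ vanishes on $\Ker f_1$, we have $hf_2\in L[\tau]f_1$.

From $b-be^n=b(1+e+\cdots+e^{n-1})h$ we get $a'f_1+be^nf_2=1$ for some $a'\in L[\tau]$. The coefficients of $e^n$ tend uniformly to $0$, so $be^n\in\cR$ for $n$ large. Then $a'=(1-be^nf_2)f_1^{-1}$ is integral as well, because $f_1$ is invertible in $\cO_L[[\tau]]$.
\end{proof}

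\begin{Lemma}\label{sr}
The ring $\cR$ has stable rank at most $2$.
\end{Lemma}

\begin{proof}
Let $(f_1,f_2,f_3)^\top$ be unimodular. The problem is unchanged if we act on $(f_1,f_2)^\top$ by $\GL_2(\cR)$, or add left multiples of $f_3$ to $f_1$ and $f_2$. By Euclid's algorithm in $k_L[\tau]$ we may assume that $\overline f_2=0$. If $\sum a_if_i=1$, then $f_2+a_1f_1+a_3f_3$ reduces to $1$. After an exchange we may therefore assume that $\overline f_1=1$.

Take a relation $\sum a_if_i=1$ for the new column. A non-zero root $w$ of $f_1$ satisfies $|w|>1$ and $w=a_2(f_2(w))+a_3(f_3(w))$. Hence $|f_2(w)|>1$ or $|f_3(w)|>1$. In either case $|f_2(w)+f_3(w)^{q^n}|>1$ for $n$ large. There are finitely many roots, so Lemma \ref{unimodular} applies to $(f_1,f_2+\tau^nf_3)^\top$ for $n$ large.
\end{proof}

\subsection{Integral factorizations}

\begin{Lemma}\label{nilpotent}
Let $\mathcal{N}\in\cO_L^{m\times m}$ be such that $1-\mathcal{N}\tau$ has a polynomial inverse. There is $\gamma\in\operatorname{SL}_m(\cO_L)$ such that $\gamma^{-1}(1-\mathcal{N}\tau)\gamma$ is upper triangular with ones on the diagonal.
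\end{Lemma}

\begin{proof}
The inverse is $\sum_i(\mathcal{N}\tau)^i$, so $\mathcal{N}\tau$ is nilpotent. The $L$-spans $W_i$ of $(\mathcal{N}\tau)^i(L^m)$ decrease to $0$, and $\mathcal{N}\tau(W_i)\subset W_{i+1}$. As $\cO_L$ is a valuation ring, the modules $W_i\cap\cO_L^m$ are direct summands of $\cO_L^m$. Take for $\gamma$ a basis adapted to this flag, scaled to have determinant $1$.
\end{proof}

\begin{Proposition}\label{integral}
Let $d\neq2$ and $R\in|K^\times|$. Every $H\in\cI_R\cap L^{d\times d}[\tau]$ with $\Ker H\subset L^d$ is a finite product of factors $1-\cL\tau\in\cI_R$, with $\cL\in L^{d\times d}$ of rank at most one.
\end{Proposition}

\begin{proof}
We may assume that $R=1$. By \eqref{small}, a non-zero $v\in\Ker H$ has $|v|\geq1$. Lemma \ref{zero} gives $H=H'(1-\cL\tau)$ with $|\cL|\leq1$. The polynomial $H'$ satisfies the same hypotheses as $H$ and has a smaller kernel. By induction we may assume that $H$ is injective. Its inverse is then a polynomial and lies in $\cI_1$, so $H\in\GL_d(\cR)$. If $d=1$ this forces $H=1$. Suppose from now on that $d\geq3$.

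If $H$ has degree $n\geq2$ and leading coefficient $c$, then
$$\begin{pmatrix}1&c\tau^{n-1}\\0&1\end{pmatrix}\begin{pmatrix}H&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}=\begin{pmatrix}H-c\tau^n&c\tau^{n-1}\\-\tau&1\end{pmatrix}$$
is normalized and has smaller degree. Iterating, we transform $H\oplus1$ by elementary operations into an invertible matrix $1-\mathcal{N}\tau$ over $\cR$, of some size $m$. By Lemma \ref{nilpotent} this matrix lies in $E_m(\cR)$, since $\operatorname{SL}_m(\cO_L)=E_m(\cO_L)$. Lemma \ref{sr} and Vaserstein's theorem now give $H\in E_d(\cR)$.

So $H$ is a product of matrices $x_{ij}(c\tau^n)$ with $c\in\cO_L$ and $n\geq0$. Move the factors with $n=0$ to the left. Their product is $c_0(H)=1$. Hence $H$ is a product of $\GL_d(\cO_L)$-conjugates of matrices $x_{ij}(c\tau^n)$ with $n\geq1$. For $l\notin\{i,j\}$ we have the commutator identity
$$x_{ij}(c\tau^n)=\big[x_{il}(c\tau^{n-1}),x_{lj}(\tau)\big],$$
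which reduces us to $n=1$. Finally $\gamma^{-1}x_{ij}(c\tau)\gamma=1+c\gamma^{-1}e_{ij}\gamma^{(1)}\tau$ has the required form.
\end{proof}

\subsection{Proof of Theorem B}
Lemma \ref{products} shows, for every $d$, that an entire series with a non-commutative factorization is boundedly surjective. The converse is the case $L=\CI$ of the next statement.

\begin{Theorem}\label{weierstrass}
Let $d\neq2$ and let $F$ be $L$-rational and boundedly surjective. Then $F$ has a factorization \eqref{fact} with $\cL_i\in L^{d\times d}$ of rank at most one.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{integral} to each factor $H_n$ of Theorem \ref{polyfact}, and concatenate. The matrices coming from $H_n$ have norm at most $R_n^{1-q}$, so the resulting product converges by Lemma \ref{products}. A subsequence of its partial products tends to $F$.
\end{proof}

\section{Application to Anderson modules}\label{anderson}

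Theorem A follows from Lemma \ref{products}, Theorem \ref{weierstrass} and the next proposition, which holds in every dimension.

\begin{Proposition}\label{bounded}
If $\phi$ is a uniformizable Anderson module, then $\exp_\phi$ is boundedly surjective.
\end{Proposition}

\begin{proof}
Fix a non-constant $\theta\in A$ and an indeterminate $t$ commuting with $\tau$. For $a\in\FF_q[t]$ we write $\phi_a$ instead of $\phi_{a(\theta)}$. Let $\KK$ be the completion of $\CI(t)$ for the Gauss norm. Any $\FF_q$-basis of $\FF_q(t)$ is an orthonormal basis of $\KK$ over $\CI$. Indeed it reduces to a basis of the residue field $\overline{\FF}_q(t)$, and the closure of the ring $\CI\otimes\FF_q(t)$ contains all the fractions $1/(t-c)$. In such a basis $\tau$ acts coordinate by coordinate, so its fixed field is $\FF_q(t)$.

Consider the operator $\Phi=\phi_t-t$ on $\KK^d$. Its constant term is invertible. By \S\ref{poly} we can write $\Phi=WT$, with $W\in\GL_d(\CI(t)[\tau])$ and $T$ upper triangular. The diagonal entries $h_i$ of $T$ have non-zero constant terms. Put $r=\sum_i\deg h_i$.

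\smallskip
{\em Step 1: the period lattice $\Lambda$ has rank at least $r$ over $\FF_q[t]$.}
For all but finitely many monic irreducible $a\in\FF_q[t]$, the matrices $W$, $W^{-1}$ and $T$ can be reduced modulo $a$, and the constant and leading coefficients of the $h_i$ remain units. Fix such an $a$, of degree $n$. Each $h_i$ is then surjective on $\CI[t]/(a)\cong\CI^n$, with $q^{n\deg h_i}$ zeros. So $\Phi$ has $q^{nr}$ zeros in $(\CI[t]/(a))^d$.

Write $a=t^n+\sum a_it^i$. An element $\sum_{i<n}x_it^i$ is such a zero if and only if $x_{i-1}=\phi_t(x_i)+a_ix_{n-1}$ for $0\leq i<n$, with $x_{-1}=0$. Thus taking $x_{n-1}$ is a bijection from these zeros onto $\Ker\phi_a$. Since $\exp_\phi$ is surjective, $\Lambda/a\Lambda\cong\Ker\phi_a$. This space therefore has dimension $r$ over $\FF_q[t]/(a)$. As $\Lambda$ is torsion-free, the claim follows.

\smallskip
{\em Step 2: each $h_i$ is a product of elements of $\KK^\times$ and of factors $1-\tau$.}
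Anderson's generating function
$$\lambda\longmapsto\sum_{n\geq0}\exp_\phi\big((\partial\phi_t)^{-n-1}\lambda\big)t^n$$
is an $\FF_q[t]$-linear map from $\Lambda$ to $\Ker\Phi\subset\KK^d$. It is injective because $(\partial\phi_t)^{-n}\to0$ and $\exp_\phi$ is injective near $0$. Taking dimensions over $\FF_q(t)$, we get
$$r\leq\dim\Ker\Phi\leq\sum_i\dim\Ker h_i.$$
If $0\neq h\in\KK[\tau]$ vanishes at $v\in\KK^\times$, then $hv=h'(1-\tau)$ with $\deg h'=\deg h-1$. By induction $\dim\Ker h\leq\deg h$, and in case of equality $h$ is a product of the stated form. The displayed inequality forces equality for every $h_i$.

\smallskip
{\em Step 3: uniform solvability.}
Call a subset of $\KK$ {\em compactoid} if it is bounded and if, for each $\epsilon>0$, it lies within distance $\epsilon$ of $\CI\otimes V$ for some finite-dimensional $\FF_q$-subspace $V\subset\FF_q(t)$. We use the same word in $\KK^d$. Compactoid sets are preserved by sums, by $\tau$ and by multiplication by a fixed element of $\KK$.

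For $y\in\CI$, the equation $z-z^q=y$ has a root with $|z|\leq|y|$. Solving coordinate by coordinate in an orthonormal basis as above, we see that every compactoid set is contained in the image of a compactoid set under $1-\tau$. By Step 2 the same holds for each $h_i$. By back substitution it holds for $T$, and then for $\Phi$.

\smallskip
{\em Step 4: conclusion.}
Fix $R$, and choose $\epsilon$ with $\exp_\phi\in\cU_\epsilon$. We apply Step 3 to $B_R\subset\CI^d$ and use the continuity of $\Phi$. This gives a finite-dimensional $V$ with the following property: for each $y\in B_R$ there is $f\in\CI^d\otimes V$ such that $\Phi(f)-y$ has norm at most $\epsilon$.

Choose $0\neq a\in\FF_q[t]$ and $n\geq\deg a$ such that $aV$ consists of polynomials of degree $<n$. Then $af\in\CI^d[t]$, and
$$\Phi(af)=ay+\sum_{i\leq n}\eta_it^i\qquad\text{with }\eta_i\in B_\epsilon=\exp_\phi(B_\epsilon).$$
The map $\sum x_it^i\mapsto\sum\phi_t^i(x_i)$ vanishes on $\Phi(\CI^d[t])$. Hence
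$$\phi_a(y)=-\sum_{i\leq n}\phi_t^i(\eta_i)\in\exp_\phi(Y),\qquad Y=\sum_{i\leq n}(\partial\phi_t)^iB_\epsilon.$$
So $B_R\subset\exp_\phi((\partial\phi_a)^{-1}Y)+\Ker\phi_a$. The set $Y$ is bounded, and $\Ker\phi_a$ is a finite subset of the image of $\exp_\phi$. This proves the proposition.
\end{proof}

\begin{Remark}\label{noninv}
Theorem A becomes false if the $\cL_k$ are required to be invertible. Let $P_k$ denote the partial products. If $\cL_k$ is invertible, then by Lang's theorem $\Ker(1-\cL_k\tau)$ contains the columns of an invertible matrix $M$, and $\cL_k=M(M^{(1)})^{-1}$. This kernel is contained in $P_k(\Ker F)$. By induction, if all the $\cL_k$ are invertible, they are defined over the field generated by $\Ker F$.

Now take $d\geq2$ and $F=x_{12}(c\tau)\sin_A^{\otimes d}$ with $c\notin K_\infty$. This is the exponential of a module isomorphic to $C^{\otimes d}$. Its kernel lies in $K^d$, but its coefficient of $\tau$ does not lie in $K_\infty^{d\times d}$. So $F$ has no factorization with invertible coefficients.
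\end{Remark}

\section{The case of dimension two}\label{two}

The first assertion of Theorem C is Theorem A applied to the direct sum of $\phi$ and of the one-dimensional module $a\mapsto a$. The second rests on an inequality satisfied by products of integral linear automorphisms.

\subsection{An inequality between norms}
Choose real numbers $1<R_2<R_1<R_2^q$ such that $\log R_1$, $\log R_2$ and $\log q$ are linearly independent over $\QQ$. We consider series $u=\sum_n(\alpha_nx^{q^n}+\beta_ny^{q^n})$ converging for $|x|\leq R_1$, $|y|\leq R_2$, with the Gauss norm $\|u\|$ of this polydisc.

If $u\neq0$, then $N=\|u\|$ is not in $q^\QQ$. So, for a scalar series $f=\sum f_n\tau^n$ converging at radius $N$, the non-zero numbers $|f_n|N^{q^n}$ are distinct, and $\|f(u)\|=\|f\|_N$. We say that such an $f$ is
\begin{itemize}
\item[-] {\em $N$-admissible} if $|f_0|\leq1$ and $\|f\|_N\leq N^q$;
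\item[-] an {\em $N$-unit} if $|f_0|=1$ and $\|f-f_0\|_N<N$.
\end{itemize}
The $N$-admissible series form an additive group. The $N$-units form a group under composition. They are $N'$-units for $N'\leq N$, and they are $N$-admissible if $N>1$.

Let $\cS_0$ be the set of pairs $(a,b)$ with $\{\|a\|,\|b\|\}=\{R_1,R_2\}$. Let $\cS_{n+1}$ be the set of pairs $(c+f(b),b)$ and $(b,c+f(b))$, where
\begin{equation}\label{step}
(c,b)\in\cS_n,\qquad f\text{ is }\|b\|\text{-admissible},\qquad\|f(b)\|>\|c\|.
\end{equation}
Each $\cS_n$ is stable under exchange of the two entries. Put $\cS=\bigcup_n\cS_n$. An immediate induction shows that every $(a,b)\in\cS$ satisfies
\begin{equation}\label{ineq}
1<\|a\|\leq\|b\|^q,\qquad1<\|b\|\leq\|a\|^q.
\end{equation}

\begin{Lemma}\label{perturb}
Let $(a,b)\in\cS_n$. Then $(\psi(a),b)\in\cS_n$ for every $\|a\|$-unit $\psi$. Moreover $(a+\eta(b),b)\in\cS_n$ for every $\eta$ converging at radius $\|b\|$ with $|\eta_0|\leq1$ and $\|\eta(b)\|<\|a\|$.
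\end{Lemma}

\begin{proof}
These operations preserve both norms, which settles the case $n=0$. For $n\geq1$, write $a=c+f(b)$ as in \eqref{step}, with $(c,b)\in\cS_{n-1}$. By symmetry it suffices to treat both operations on both entries of this pair. Three of the four cases follow from the induction hypothesis and the identities
$$\psi(a)=\psi(c)+(\psi f)(b),\qquad a=c+(f\psi^{-1})(\psi(b)),\qquad a+\eta(b)=c+(f+\eta)(b).$$

The remaining pair is $(a,b')$, where $b'=b+\eta(a)$ and $\|\eta\|_{\|a\|}<\|b\|$. Since $\|f\|_{\|b\|}=\|a\|$, the series $\psi=1+\eta f$ is a $\|b\|$-unit. We have $b'=\psi(b)+\eta(c)$, so $(c,b')\in\cS_{n-1}$ by induction. The series $f'=f\psi^{-1}$ is $\|b\|$-admissible, with $\|f'\|_{\|b\|}=\|a\|$, and
$$a=(1-f'\eta)(c)+f'(b').$$
Here $\|f'\eta\|_{\|a\|}<\|a\|$. So $1-f'\eta$ is an $\|a\|$-unit, and hence a $\|c\|$-unit. By induction $((1-f'\eta)(c),b')\in\cS_{n-1}$, and therefore $(a,b')\in\cS_n$.
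\end{proof}

\begin{Lemma}\label{closure}
If $(a,b)\in\cS$ and $f$ is $\|b\|$-admissible, then $(a+f(b),b)\in\cS$.
\end{Lemma}

\begin{proof}
We use induction on $n$, where $(a,b)\in\cS_n$. If $\|f(b)\|>\|a\|$ we apply the definition, and if $\|f(b)\|<\|a\|$ we apply Lemma \ref{perturb}. Suppose that $\|f(b)\|=\|a\|$. By the independence of the logarithms, $n\geq1$. If $a=c+h(b)$ as in \eqref{step}, apply the induction hypothesis to $(c,b)$ and $f+h$.

Otherwise $b=c+h(a)$, with $(c,a)\in\cS_{n-1}$, $h$ admissible and $\|c\|<\|b\|$. For some $l$ and $m$ we have
$$\|a\|=|f_l|\,\|b\|^{q^l},\qquad\|b\|=|h_m|\,\|a\|^{q^m}.$$
As $\|a\|\notin q^\QQ$, this forces $l=m=0$. Then $|f_0h_0|=1$, so $|f_0|=|h_0|=1$. Thus $\|a\|=\|b\|$ and $h$ is an $\|a\|$-unit. By Lemma \ref{perturb} the pairs $(c,h(a))$, $(c,b)$ and $(-h^{-1}(c),b)$ belong in turn to $\cS_{n-1}$. We conclude by induction, since
$$a+f(b)=-h^{-1}(c)+(f+h^{-1})(b).\qedhere$$
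\end{proof}

\subsection{Proof of Theorem C}
The module in the statement is $\phi_a=x_{12}(\tau^2)\,a\,x_{12}(\tau^2)^{-1}$. Its exponential is $x_{12}(\tau^2)$, which is bijective. Suppose that it has a factorization \eqref{fact}. The $\cL_i$ are bounded, so conjugation by a suitable scalar gives a factorization of $x_{12}(c\tau^2)$, for some $c\neq0$, with $|\cL_i|\leq1$ for all $i$.

By Lemma \ref{products} the partial products $P_k$ are injective. They are also surjective, so every factor $1-\cL_i\tau$ is injective and has a polynomial inverse. By Lemma \ref{nilpotent}, and because $\operatorname{SL}_2(\cO_{\CI})=E_2(\cO_{\CI})$, each $P_k$ is a product of matrices $x_{12}(f)$ and $x_{21}(f)$ with $f\in\cO_{\CI}+\cO_{\CI}\tau$. Such an $f$ is $N$-admissible for all $N>1$. Since $(x,y)\in\cS_0$, Lemma \ref{closure} shows that the pair $(a_k,b_k)=P_k(x,y)$ belongs to $\cS$.

This holds for every choice of $R_1$ and $R_2$ as above. Choose them with $|c|R_2^{q^2}>R_2^q$. By Lemma \ref{products}, $a_k\to x+cy^{q^2}$ and $b_k\to y$. For large $k$ we get $\|a_k\|=|c|R_2^{q^2}>R_2^q=\|b_k\|^q$. This contradicts \eqref{ineq}.\qed

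\section{$\Delta$-matrices and sine functions of curves}\label{curves}

We keep the notation and the hypothesis of Theorem D. The function $t-\theta^{q^j}$ is a local parameter at $\Xi^{(j)}$. For $a\in K$, the vector of the first $d$ Taylor coefficients of $a$ at this point, in decreasing order, is $\bp(a)^{(j)}$. Divided derivatives on $X\times X$ are taken with respect to $t(x)$ and $t(z)$. By Leibniz's rule, for a function $h$ of $z$,
\begin{equation}\label{leibniz}
\bD_{x,z}(f)\,\bp_z(h)=\bp_x\big(\cD_{z,d-1}(fh)\big).
\end{equation}

\subsection{Cauchy kernels}
Let $E$ be a divisor of degree $g-1$ on $X_K$ with $H^0(E)=0$. By Riemann--Roch and the K\"unneth formula, the line bundle $\cO(E)\boxtimes\Omega^1(-E)$ on $X_K\times X_K$ has no cohomology. It therefore has a unique rational section $S(x,z)\,dt(z)$ whose only pole is a simple pole along $z=x$, with residue $1$. We call $S$ the {\em Cauchy kernel} of $E$. The next lemma shows that it exists for $E=D_k$.

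\begin{Lemma}\label{theta}
The classes $[D_k]$ converge in $\operatorname{Pic}^{g-1}(K_\infty)$ to a class $\xi$. Neither $\xi$ nor any $[D_k]$ with $k\geq1$ lies on the theta divisor $\Theta=\{H^0\neq0\}$.
\end{Lemma}

\begin{proof}
The points $\Xi^{(j)}$ reduce to $\infty$ modulo the maximal ideal of $K_\infty$, and they tend to $\infty$ in $X(K_\infty)$. The $K_\infty$-points of a commutative algebraic group form a locally compact group with a basis of open subgroups at the origin. In such a group a series converges as soon as its terms tend to zero. As $D_{k+1}-D_k=d(\infty-\Xi^{(k+1)})$, the limit $\xi$ exists.

The classes $[D_k]$ and $\xi$ all reduce to $[D]$. Since $\Theta$ is closed and defined over $\FF_q$, the lemma follows if $H^0(X,D)=0$. In the remaining case $g=1$ and $D\sim0$. Identify $X$ with its Jacobian, with origin $\infty$, so that $\Theta=\{0\}$. Then
$$[D_k]-[D_k]^{(1)}=d\big(\Xi^{(k+1)}-\Xi^{(1)}\big),\qquad\xi-\xi^{(1)}=-d\,\Xi^{(1)}.$$
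Both are images of the generic point under non-zero endomorphisms of $X$. Hence $[D_k]\neq0$ and $\xi\neq0$.
\end{proof}

\subsection{Factorization at the finite level}
Put $P_0=1$ and $M_{0,1}=0$. For $k\geq1$ define
$$P_k=1+\sum_{j=1}^kM_{k,j}\tau^j,\qquad M_{k,j}=\bD_{x,z}\Big((t(z)-\theta^{q^j})^dS_k(x,z)\Big)_{x=\Xi,\ z=\Xi^{(j)}}\in K^{d\times d}.$$
The matrix $\cL_k$ of Theorem D is $M_{k,1}-M_{k+1,1}$.

\begin{Proposition}\label{finite}
Let $k\geq1$. The matrix $M_{k,k}$ is invertible and $\Ker P_k=\bp(V_k)$. Every $Q\in\CI^{d\times d}[\tau]$ of degree at most $k+s$ that vanishes on $\bp(V_k)$ has the form $Q'P_k$ with $\deg Q'\leq s$. Moreover $P_k=(1-\cL_{k-1}\tau)P_{k-1}$ and $\cL_{k-1}\in\GL_d(K)$.
\end{Proposition}

\begin{proof}
For $a\in V_k$, the differential $S_k(x,z)a(z)\,dt(z)$ has poles only at $z=x$ and at $\Xi^{(1)},\ldots,\Xi^{(k)}$. The residue theorem gives
$$a(x)+\sum_{j=1}^k\cD_{z,d-1}\Big((t(z)-\theta^{q^j})^dS_k(x,z)a(z)\Big)_{z=\Xi^{(j)}}=0.$$
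Applying $\bp_x$ at $x=\Xi$ and using \eqref{leibniz}, we find that $P_k(\bp(a))=0$.

We have $H^0(D_k)=H^1(D_k)=0$. So taking Taylor coefficients at $\Xi^{(1)},\ldots,\Xi^{(k)}$ is an isomorphism from $V_k\otimes\CI$ onto $\CI^{dk}$. In particular $\dim V_k=dk$. Extracting $q$-th roots, we see that the vectors $(\bp(a),\ldots,\bp(a)^{(k-1)})$, with $a\in V_k$, span $\CI^{dk}$. In other words, no non-zero row over $\CI[\tau]$ of degree $<k$ vanishes on $\bp(V_k)$.

It follows that $M_{k,k}$ is invertible, since otherwise a linear combination of the rows of $P_k$ would be such a row. Thus $P_k$ has $q^{dk}$ zeros, and they form $\bp(V_k)$. We can now divide $Q$ on the right by $P_k$. The remainder has degree $<k$ and vanishes on $\bp(V_k)$, so it is zero.

For $k\geq2$ this shows that $P_k$ is the product of a normalized polynomial of degree one by $P_{k-1}$. For $k=1$ the same is obvious. The coefficients of $\tau$ identify this factor as $1-\cL_{k-1}\tau$, and the leading coefficients show that $\cL_{k-1}$ is invertible.
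\end{proof}

\subsection{Proof of Theorem D}
We first show that $\cL_k\to0$. Let $\mathcal{P}$ be the Picard scheme of line bundles on $X_K$ trivialized along $d\,\Xi+d\,\Xi^{(1)}$. It is a commutative group scheme whose components are of finite type, and it carries a universal bundle \cite[\S8.1]{BLR}. For $k\geq1$ the divisor $D_k+d\,\Xi^{(1)}$ is prime to $\Xi$ and $\Xi^{(1)}$, so it defines a point $\nu_k\in\mathcal{P}(K)$. As in Lemma \ref{theta}, the differences $\nu_{k+1}-\nu_k$ tend to zero, and $\nu_k$ converges to a point $\nu\in\mathcal{P}(K_\infty)$.

Let $\mathcal{P}^\circ$ be the open set of the bundles $\mathcal{M}$ of degree $g-1+d$ such that $H^0(\mathcal{M}(-d\,\Xi^{(1)}))=0$. By Lemma \ref{theta} it contains $\nu$ and all the $\nu_k$. For $\mathcal{M}\in\mathcal{P}^\circ$, restriction of sections to $d\,\Xi^{(1)}$ is an isomorphism. Its inverse, followed by restriction to $d\,\Xi$, is a $d\times d$ matrix $\beta(\mathcal{M})$. By cohomology and base change, $\beta$ is a morphism on $\mathcal{P}^\circ$.

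Apply the residue computation of Proposition \ref{finite} to a section of $\cO(D_k+d\,\Xi^{(1)})$. Only the poles $z=x$ and $z=\Xi^{(1)}$ contribute, and we obtain $\beta(\nu_k)=-M_{k,1}$. So $M_{k,1}$ converges and $\cL_k\to0$. By Lemma \ref{products}, the $P_k$ converge coefficient by coefficient to a normalized series $F\in K_\infty^{d\times d}[[\tau]]$.

Next we show that $F$ is an exponential. For $a\in A$, let $\bd(a)$ be the upper triangular matrix such that $\bd(a)\bp(b)=\bp(ab)$ for all $b$. Its diagonal entries are equal to $a$. If $a$ has a pole of order at most $ds$, then $aV_k\subset V_{k+s}$. So $P_{k+s}\bd(a)$ vanishes on $\bp(V_k)$. By Proposition \ref{finite}, $P_{k+s}\bd(a)P_k^{-1}$ is a polynomial of degree at most $s$. Passing to the limit, so is
$$\phi_a=F\bd(a)F^{-1}.$$
Hence $\phi$ is an Anderson $A$-module and $F=\exp_\phi$. In particular $F$ is entire. By Lemma \ref{products}, $\phi$ is uniformizable and its period lattice is $\bigcup_k\bp(V_k)=\bp(I)$, which has rank one.

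Finally, choose $a$ with a pole of order exactly $ds$, for some $s\geq1$. Then $\Ker\phi_a\cong I/aI$ has $q^{ds}$ elements. If the coefficient of $\tau^s$ in $\phi_a$ were singular, B\'ezout's theorem would give fewer zeros. So this coefficient is invertible, the motive of $\phi$ is finitely generated over $A\otimes\CI$, and $\phi$ is abelian.\qed

\begin{Remark}
For $X=\mathbb{P}^1$ and $D=-\infty$ we have, for $k\geq1$,
$$S_k(x,z)=\frac1{z-x}\prod_{j=1}^k\Big(\frac{x-\theta^{q^j}}{z-\theta^{q^j}}\Big)^d.$$
Replacing $S_0=0$ by $1/(z-x)$ does not change $\cL_0$. The function $(z-\theta^q)^d(S_k-S_{k+1})$ is then the one in \eqref{GPformula}. For any $X$, expanding the product $P_k$ gives
$$\sum_{k>i_1>\cdots>i_m\geq0}\cL_{i_1}\cL_{i_2}^{(1)}\cdots\cL_{i_m}^{(m-1)}=(-1)^mM_{k,m},\qquad1\leq m\leq k.$$
In genus zero, this is the identity from which the relations among multiple polylogarithms in \cite{GP} are extracted.
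\end{Remark}

\begin{Remark}\label{rankone}
Let $\phi$ be a uniformizable abelian module of rank one, for instance a tensor power of a rank one Drinfeld module. Here $\infty$ may have any degree. The periods span the Lie algebra \cite[Corollary 3.3.6]{And}, so a non-zero period $\lambda$ generates it over $A\otimes\CI$. Take for $\Pi$ the matrix with columns $(\partial\phi_\theta-\theta)^{d-j}\lambda$, for $1\leq j\leq d$. The kernel of $\Pi^{-1}\exp_\phi\Pi$ is then $\bp(I)\subset K^d$ for a fractional ideal $I$. For $d\neq2$, Theorem A factors this sine function over $K^{\rm ac}$.

Uniformizable abelian modules are determined by their Lie algebra and their lattice \cite[Corollary 2.12.2]{And}. So, when $\infty$ is rational and the divisor of degree $g-1$ defining $I$ satisfies the hypothesis of Theorem D, the module $\phi$ is isomorphic to the one constructed there.
\end{Remark}

\end{document}
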